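\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\underline{Remark}}
\newtheorem{example}[theorem]{\underline{Example}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\pt}{\partial}
\newcommand{\Pred}{\mathcal P}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\half}{\tfrac12}
\newcommand{\Dbar}{\frac{\overline{\mathbf D}}{dt}}
\newcommand{\LD}{\Delta_{\mathrm{LD}}}
\numberwithin{equation}{section}

\begin{document}

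\title{\bf\Large A Short Proof of the Stochastic Hamilton's Principle\\ on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.5in}

\begin{abstract}
The stochastic Hamilton's principle of Huang and Zambrini identifies the stationary diffusions of an action functional on a compact Riemannian manifold with the solutions of a stochastic Euler-Lagrange equation. We prove it by applying one covariant It\^o formula twice, first to the differential of a test function and then to the momentum. The Ricci term comes from commuting two covariant derivatives of the test function. No approximation by geodesic polygons, Jacobi equation or derivative of the parallel displacement is needed. The proof covers Driver's flow and the elementary geodesic variation at once. As is known in the Euclidean case, the directions of variation have to be adapted, and we give an example in which deterministic ones do not suffice. Short proofs of the relations with stochastic Hamilton's equations, the Hamilton-Jacobi-Bellman equation and the stochastic Noether's theorem are included.
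\bigskip\\
\textbf{AMS 2020 Mathematics Subject Classification:} 70L10, 58J65, 70H25, 35F21.\\
\textbf{Keywords and Phrases:} Stochastic Hamilton's principle, stochastic Euler-Lagrange equation, mean derivatives, Driver's flow, Hamilton-Jacobi-Bellman equation, stochastic Noether's theorem.
\end{abstract}

\section{Introduction}

Hamilton's principle takes only a few lines to prove in classical mechanics, because varying a curve commutes with taking its velocity. A diffusion has no velocity, but it has mean derivatives in the sense of Nelson \cite{Nel67}. A calculus of variations built on them goes back to Yasue \cite{Yas81}, and Zambrini \cite{Zam86} developed it in connection with Schr\"odinger's problem. On a curved space, however, variation and mean derivative commute only up to a Ricci term, and finding this term is the main work in the proof of a variational principle.

Huang and Zambrini \cite{HZ23} constructed a stochastic geometric mechanics around such a principle. Their Theorem 7.16 says that a diffusion $X$ on a compact Riemannian manifold, whose diffusion tensor is the inverse metric, is stationary for the action $\E\int_0^T L_0(t,X,D_\nabla X)\,dt$ if and only if
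\begin{equation}\label{SEL}
  \Dbar\big(d_{\dot x}L_0(t,X(t),D_\nabla X(t))\big)=d_xL_0(t,X(t),D_\nabla X(t)).
\end{equation}
This stochastic Euler-Lagrange (S-EL) equation is then tied to stochastic Hamilton's equations, to the Hamilton-Jacobi-Bellman (HJB) equation and to a Noether's theorem.

The variations in \cite{HZ23} are given by Driver's flow on path space \cite{Dri92}, and the proof rests on Lemma 7.13 of that paper. There, the invariance of the diffusion tensor is drawn from a quoted formula for the anti-development of the flow. The variation of the drift is found by discretizing both time and the variation parameter, expanding Jacobi fields along the resulting geodesic polygons, and appealing to a limit theorem. This suggests three questions.
\begin{itemize}
  \item Can the Ricci term be found without approximating paths or differentiating parallel displacements?
  \item Does the first variation depend on the flow, or only on its initial velocity?
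  \item Which directions of variation are needed to recover \eqref{SEL}?
\end{itemize}

Our answer to the first question is to vary the martingale problem. If $X_\e$ is a variation with velocity $V$ and $f$ is a test function, then the drift of $df(V)$ can be computed in two ways: by differentiating the drift of $f(X_\e)$ in $\e$, or by It\^o's formula. The two results contain the same third derivative of $f$, with its arguments in different orders. Comparing them gives both halves of \cite[Lemma 7.13]{HZ23} at once. The same It\^o formula, with the momentum in place of $df$, then yields \eqref{SEL}. Since only the velocity $V$ enters, this settles the second question too.

The third question requires a correction of the statement. The directions in \cite{HZ23} are deterministic, and with these alone the implication from stationarity to \eqref{SEL} is false (Example \ref{example}). Duan, Gao, Huang and Huang have pointed this out and corrected the statement in $\R^n$ \cite[Theorem 3.1 and the remark after it]{DGHH26}. For Euclidean principles with adapted directions, see also \cite{CL15,LZ16}. We prove the equivalence on manifolds with adapted directions. These include the deterministic ones, so the valid implication of the original statement is contained in ours. We also make explicit the integrability needed for the action to be differentiable.

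The formula for the variation of the drift is not new. It underlies integration by parts on path space \cite{Bis84,Dri92,FM93,Hsu95}, where it is obtained by differentiating the stochastic development. It also belongs to the theory of complete lifts of connections of Arnaudon and Thalmaier \cite{AT98}, which Arnaudon and Cruzeiro \cite{AC12} used in a variational principle for the Navier-Stokes equation. Differentiating a family of martingales is a device familiar from derivative formulae for heat semigroups \cite{EL94,Tha97}, and reading drift and diffusion tensor off test functions is the viewpoint of Schwartz and Meyer (see \cite{Eme89}). Our contribution is the short route to the principle that these two ideas give together. Beyond stochastic parallel displacement and It\^o's formula, it uses only the definition of curvature.

The variational part of the argument is arranged as follows:
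\[
\begin{array}{ccc}
\text{covariant It\^o formula (Lemma \ref{ito})} & \xrightarrow{\ \eta=df\ } & \text{variation of mean derivatives (Lemma \ref{key})}\\[2pt]
\big\downarrow{\scriptstyle\,\eta=p} & & \big\downarrow\\[2pt]
\text{integration by parts} & \longrightarrow & \text{Hamilton's principle (Theorem \ref{main})}
\end{array}
\]

Section \ref{sec-2} sets up mean derivatives and the covariant It\^o formula. Section \ref{sec-3} contains the principle and its proof. Section \ref{sec-4}, on which Section \ref{sec-3} does not depend, treats the Hamiltonian side and Noether's theorem.

\subsection{Main notations}

Throughout, $(M,g)$ is a compact connected Riemannian manifold without boundary, $q\in M$ and $T>0$ are fixed, and $(\Omega,\mathcal F,\{\Pred_t\},\P)$ satisfies the usual conditions. Constants $C$ do not depend on $\e$, $t$ or $\omega$, and ``a.e.''\ refers to $dt\otimes\P$.

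\begin{center}
\begin{tabular}{ll}
\hline
$\nabla$, $\check g$ & Levi-Civita connection and inverse metric\\
$R(u,w)$ & Curvature $\nabla^2_{u,w}-\nabla^2_{w,u}$\\
$\nabla^2_a$, $R_aw$ & $a^{ij}\nabla^2_{\pt_i,\pt_j}$ and $a^{ij}R(w,\pt_i)\pt_j$, for $a\in\Sym^2(TM)$\\
$\Delta$, $\Ric$ & $\nabla^2_{\check g}$ and $R_{\check g}$\\
$\LD\eta$ & Laplace-de Rham operator $\Delta\eta-\eta\circ\Ric$ on 1-forms\\
$\Gamma(Y)_0^t$ & Stochastic parallel displacement $T_qM\to T_{Y(t)}M$ along $Y$\\
$d_{\dot x}$, $\nabla_p$ & Derivatives along the fibers of $TM$ and $T^*M$\\
$d_x$ & Derivative along $M$, the fiber variable being kept parallel\\
\hline
\end{tabular}
\end{center}

\section{Mean derivatives on manifolds}\label{sec-2}

\subsection{It\^o processes and test functions}

A real continuous adapted process $Z$ has \emph{drift} $z$, written $DZ=z$, if $z$ is progressive, $\E\int_0^T|z|\,dt<\infty$ and $Z-\int_0^\cdot z\,dt$ is a martingale. The drift is unique a.e. When it is continuous in $L^1$, it is Nelson's forward mean derivative.

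\begin{definition}[It\^o processes]
A continuous adapted $M$-valued process $Y$ with $Y(0)=q$ is an It\^o process if there are progressive processes $\beta\in T_YM$ and $a\in\Sym^2(T_YM)$, with $\E\int_0^T(|\beta|+|a|)\,dt<\infty$, such that
\begin{equation}\label{gen}
  D[f(Y)]=df(\beta)+\half\nabla^2f(a)\qquad\text{for all } f\in C^\infty(M).
\end{equation}
We call $D_\nabla Y:=\beta$ and $QY:=a$ the mean derivatives of $Y$.
\end{definition}

Finitely many test functions determine $(\beta,a)$. Embed $M$ smoothly in some $\R^N$, and let $\mathcal G$ consist of the coordinate functions $y^k$ and their products $y^ky^l$. If $Af$ denotes the right-hand side of \eqref{gen}, then
\begin{equation}\label{recover}
  a(dy^k,dy^l)=A(y^ky^l)-y^kAy^l-y^lAy^k,\qquad dy^k(\beta)=Ay^k-\half\nabla^2y^k(a).
\end{equation}
Thus $(\beta,a)$ is a linear function of $(Af)_{f\in\mathcal G}$, with coefficients smooth on $M$.

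Curvature will enter only through the identity
\begin{equation}\label{ricci}
  (\nabla^2_a\,df)(w)-(\nabla_w\nabla^2f)(a)=df(R_aw).
\end{equation}
By linearity it suffices to check it for $a=u\otimes u$. Since the Hessian is symmetric, the left-hand side is then
$(\nabla^2_{u,w}df-\nabla^2_{w,u}df)(u)=-df(R(u,w)u)=df(R(w,u)u)$.
For $a=\check g$, \eqref{ricci} reads $d\Delta f=\LD\,df$.

\subsection{The covariant It\^o formula}

The next formula is standard. For parallel displacement and anti-development we refer to \cite[Sections 2.2 and 2.3]{Hsu02}.

\begin{lemma}\label{ito}
Let $Y$ be an It\^o process with mean derivatives $(\beta,a)$. Let $v$ be a bounded, adapted, absolutely continuous $T_qM$-valued process with $\E\int_0^T|\dot v|\,dt<\infty$, and put $V(t)=\Gamma(Y)_0^tv(t)$. Then every smooth time-dependent 1-form $\eta$ satisfies
\begin{equation}\label{ito-eq}
  D[\eta(V)]=\eta\big(\Gamma(Y)_0^t\dot v\big)+\big(\pt_t\eta+\nabla_\beta\eta+\half\nabla^2_a\eta\big)(V).
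\end{equation}
\end{lemma}

\begin{proof}
Let $(e_i)$ be a parallel orthonormal frame along $Y$, and let $\xi^i=\int\langle e_i,\circ\,dY\rangle$ be the anti-development. In this frame $\xi$ has drift $\beta$ and $d[\xi^i,\xi^j]=a^{ij}dt$. Because the frame is parallel, the Stratonovich chain rule holds with covariant derivatives:
\[
  d[\eta(e_k)]=(\pt_t\eta)(e_k)\,dt+(\nabla_{e_j}\eta)(e_k)\circ d\xi^j .
\]
The same rule for the tensor $\nabla\eta$ shows that the It\^o correction of the last term is $\half(\nabla^2_{e_i,e_j}\eta)(e_k)\,a^{ij}dt$. This gives \eqref{ito-eq} for constant $v$. In general $\eta(V)=v^k\eta(e_k)$, where $v^k$ has finite variation, and the product rule adds the term $\dot v^k\eta(e_k)$. The local martingale part has quadratic variation at most $C\int_0^T|a|\,dt$, so it is a martingale.
\end{proof}

Suppose that $QY=\check g$. The field $V=\Gamma(Y)_0^tv$ is \emph{damped parallel} if $\Gamma(Y)_0^t\dot v=-\half\Ric\,V$. The \emph{damped mean covariant derivative} of $\eta$ is the covector whose value on each such $V$ is $D[\eta(V)]$. By Lemma \ref{ito}, it is
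\begin{equation}\label{damped}
  \Dbar\eta=\pt_t\eta+\nabla_\beta\eta+\half\LD\eta .
\end{equation}
This is the operator in \eqref{SEL}, cf.\ \cite[Eq.~(7.7)]{HZ23}.

\section{The stochastic Hamilton's principle}\label{sec-3}

In this section $X$ is a diffusion from $q$, that is, an It\^o process with
\[
  D_\nabla X(t)=b(t,X(t)),\qquad QX(t)=\check g(X(t)),
\]
where $b$ is a smooth time-dependent vector field on $[0,T]\times M$. All variations will fix $X(0)$ and $X(T)$, and hence the final distribution.

\subsection{Variations of diffusions}

A \emph{direction} is an adapted, absolutely continuous $T_qM$-valued process $v$ with $v(0)=v(T)=0$ and $\int_0^T|\dot v|^2dt\le C$. Every deterministic Cameron-Martin path vanishing at both ends is a direction. We call $v$ \emph{elementary} if
\begin{equation}\label{elem}
  v(t)=\mathbf 1_\Lambda\,\varphi(t)\,e,\qquad \Lambda\in\Pred_s,\quad \varphi\in C_c^\infty(s,T),\quad e\in T_qM,
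\end{equation}
for some $s\in[0,T)$.

\begin{definition}[Variations]\label{var}
A variation of $X$ along a direction $v$ is a family of It\^o processes $X_\e$, for $\e$ in a bounded open interval around $0$, with mean derivatives $(\beta_\e,a_\e)$, such that
\begin{itemize}
  \item[(a)] $X_0=X$ and $X_\e(T)=X(T)$;
  \item[(b)] almost surely, for all $t$, the curve $\e\mapsto X_\e(t)$ is $C^1$, has speed at most $C$, and has velocity $V(t):=\Gamma(X)_0^tv(t)$ at $\e=0$;
  \item[(c)] a.e., the map $\e\mapsto(\beta_\e,a_\e)$ is $C^1$, and both it and its covariant derivative $(\beta_\e',a_\e')$ along that curve are bounded by $C(1+|\dot v(t)|)$.
\end{itemize}
\end{definition}

Lemma \ref{exist} will show that variations exist and that those of \cite{HZ23} are among them. The following lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $X_\e$ be a variation along $v$. At $\e=0$, and at any other $\e$ for which $\pt_\e X_\e(t)=\Gamma(X_\e)_0^tv(t)$ for all $t$, we have a.e.
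\begin{equation}\label{key-eq}
  \beta_\e'=\Gamma(X_\e)_0^t\dot v+\half R_{a_\e}\big(\pt_\e X_\e\big),\qquad a_\e'=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in C^\infty(M)$. For each $\e$, the process
\[
  f(X_\e(t))-\int_0^t\big[df(\beta_\e)+\half\nabla^2f(a_\e)\big]\,ds
\]
is a martingale. By (b) and (c), its difference quotients in $\e$ are uniformly bounded, so its derivative in $\e$ is a martingale too. We evaluate at the given $\e$, drop the subscript, and write $V=\pt_\e X_\e$ and $\Gamma=\Gamma(X_\e)_0^t$. This gives
\[
  D[df(V)]=df(\beta')+\nabla^2f(V,\beta)+\half(\nabla_V\nabla^2f)(a)+\half\nabla^2f(a').
\]
Lemma \ref{ito} with $\eta=df$ gives a second expression for the same drift:
\[
  D[df(V)]=df(\Gamma\dot v)+\nabla^2f(\beta,V)+\half(\nabla^2_a\,df)(V).
\]
Subtracting and using \eqref{ricci}, we find
\[
  df\big(\beta'-\Gamma\dot v-\half R_aV\big)+\half\nabla^2f(a')=0\qquad\text{a.e.}
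\]
Now let $f$ run through the finite set $\mathcal G$ and apply \eqref{recover}.
\end{proof}

The variations used in \cite[Definition 7.11]{HZ23} are the solutions of Driver's equation
\begin{equation}\label{flow}
  \pt_\e X_\e(t)=\Gamma(X_\e)_0^t\,v(t),\qquad X_0=X .
\end{equation}
By a solution we mean a family of It\^o processes for which, almost surely, $\Gamma(X_\e)_0^t$ is continuous in $(\e,t)$ and \eqref{flow} holds. Its mean derivatives are required to be jointly measurable in $(\e,t,\omega)$, with $\sup_\e\E\int_0^T(|\beta_\e|+|a_\e|)\,dt<\infty$. We do not assume that they are differentiable in $\e$, or that $a_\e=\check g$.

\begin{lemma}\label{exist}
Let $v$ be a direction.\\
(i) The geodesic variation $X_\e(t)=\exp_{X(t)}(\e V(t))$, $|\e|<1$, is a variation along $v$.\\
(ii) Every solution of \eqref{flow} is a variation along $v$, for suitable versions of its mean derivatives. Moreover, $QX_\e=\check g(X_\e)$ for all $\e$.
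\end{lemma}

\begin{proof}
In both cases (a) and (b) are immediate, because $|v|\le C$ and $v(T)=0$. By \eqref{recover}, it is enough to check (c) for the vector of drifts $z_\e=(D[f(X_\e)])_{f\in\mathcal G}$.

(i). The parallel frame $U(t)=\Gamma(X)_0^t$ is a diffusion on the compact orthonormal frame bundle, with a smooth time-dependent generator $G_t$. We have $X_\e=F_\e(U,v)$, where $F_\e(u,w)=\exp(\e\,uw)$ is smooth in $(\e,u,w)$. It\^o's formula gives
\[
  D[f(X_\e)]=\big(G_t+\dot v^k\pt_{w^k}\big)(f\circ F_\e)(U,v).
\]
As a function of $f$, this is a second-order operator at $X_\e(t)$ without constant term, so it has the form \eqref{gen}. Since $v$ is bounded, it is smooth in $\e$ with the bounds required in (c).

(ii). Put $V_\sigma=\Gamma(X_\sigma)_0^tv$, so that $f(X_\e)=f(X)+\int_0^\e df(V_\sigma)\,d\sigma$. By Fubini's theorem, taking drifts commutes with this integral. By Lemma \ref{ito}, $D[df(V_\sigma)]$ is an affine function of $(\beta_\sigma,a_\sigma)$, hence of $z_\sigma$. Therefore, for each $\e$,
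\[
  z_\e=z_0+\int_0^\e(B_\sigma z_\sigma+c_\sigma)\,d\sigma\qquad\text{a.e.},
\]
where the matrix $B_\sigma$ and the vector $c_\sigma$ are continuous in $\sigma$, with $|B_\sigma|\le C$ and $|c_\sigma|\le C|\dot v|$. Take the right-hand side as the version of $z_\e$. By Fubini's theorem again, for a.e.\ $(t,\omega)$ this version solves the linear equation for all $\e$. It is thus $C^1$, and since $z_0$ is bounded, Gronwall's lemma gives (c). Lemma \ref{key} now applies at every $\e$ and shows that $a_\e$ is parallel in $\e$. So is $\check g$, and the two agree at $\e=0$.
\end{proof}

\subsection{The first variation of the action}

Let $L_0$ be a smooth function on $[0,T]\times TM$. The action of an It\^o process $Y$ is
\[
  \mathcal S[Y]=\E\int_0^TL_0(t,Y(t),D_\nabla Y(t))\,dt .
\]
We call a direction \emph{admissible} if $\dot v$ is bounded. When $L_0$ has at most quadratic growth, in the sense that $|d_xL_0|+|d_{\dot x}L_0|^2\le C(1+|\dot x|^2)$, we call every direction admissible. Some such restriction is unavoidable: on the circle, with $L_0=\dot x^2+\dot x^4$ and $\dot v\in L^2\setminus L^4$, the action of $X+\e v$ is infinite for all $\e\ne0$.

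The diffusion $X$ is \emph{stationary} if $\frac{d}{d\e}\big|_{\e=0}\mathcal S[X_\e]=0$ for every variation along every admissible direction. We introduce the smooth time-dependent 1-forms
\[
  p=d_{\dot x}L_0(t,x,b(t,x)),\qquad
  \mathcal E=d_xL_0(t,x,b(t,x))-\big(\pt_t+\nabla_b+\half\LD\big)p .
\]
By \eqref{damped}, the S-EL equation \eqref{SEL} says that $\mathcal E(t,X(t))=0$.

\begin{theorem}[Stochastic Hamilton's principle]\label{main}
For every variation of $X$ along an admissible direction $v$,
\begin{equation}\label{first}
  \frac{d}{d\e}\bigg|_{\e=0}\mathcal S[X_\e]=\E\int_0^T\mathcal E(t,X(t))\big(\Gamma(X)_0^tv(t)\big)\,dt .
\end{equation}
Moreover, the following statements are equivalent:\\
(i) $X$ is stationary;\\
(ii) along each elementary direction, the derivative \eqref{first} vanishes for at least one variation;\\
(iii) almost surely, $X$ satisfies the S-EL equation \eqref{SEL} for all $t\in[0,T]$.
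\end{theorem}

\begin{proof}
The chain rule gives $\pt_\e[L_0(t,X_\e,\beta_\e)]=d_xL_0(\pt_\e X_\e)+d_{\dot x}L_0(\beta_\e')$. By (b), (c) and admissibility, this is bounded by $C(1+|\dot v|^2)$, so we may differentiate under the integral. Write $\Gamma=\Gamma(X)_0^t$ and $V=\Gamma v$. Lemma \ref{key} at $\e=0$ yields
\[
  \frac{d}{d\e}\bigg|_{\e=0}\mathcal S[X_\e]=\E\int_0^T\big[d_xL_0(V)+p(\Gamma\dot v)+\half\,p(\Ric\,V)\big]\,dt .
\]
Since $p(V)$ vanishes at $t=0$ and $t=T$, Lemma \ref{ito} with $\eta=p$ yields
\[
  \E\int_0^Tp(\Gamma\dot v)\,dt=-\E\int_0^T\big(\pt_tp+\nabla_bp+\half\Delta p\big)(V)\,dt .
\]
These two identities give \eqref{first}.

Hence (iii) implies (i), and (i) implies (ii) by Lemma \ref{exist}.(i). Assume (ii), and fix $s$, $\Lambda$ and $e$ as in \eqref{elem}. The function
\[
  h(t)=\E\big[\mathbf 1_\Lambda\,\mathcal E(t,X(t))\big(\Gamma(X)_0^te\big)\big]
\]
is continuous. By \eqref{first}, $\int\varphi h\,dt=0$ for all $\varphi\in C_c^\infty(s,T)$, so $h(s)=0$. As $\Lambda\in\Pred_s$ is arbitrary, the $\Pred_s$-measurable variable $\mathcal E(s,X(s))(\Gamma(X)_0^se)$ vanishes almost surely. Letting $e$ run through a basis and $s$ through the rationals in $[0,T)$, we obtain (iii) by continuity of paths.
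\end{proof}

\begin{remark}
(i). By Lemma \ref{exist}.(ii), the theorem applies when stationarity is tested only on the flows \eqref{flow}, which keep the constraint $QX_\e=\check g$. That definition presupposes that the flows exist. For deterministic $v$ of class $C^1$ they were constructed by Driver \cite{Dri92}, on whom \cite{HZ23} also relies. For an elementary direction, take the flow of $\varphi e$ on $\Lambda$ and $X$ off $\Lambda$. This is adapted, because the flow leaves $X$ unchanged up to time $s$. No result of \cite{Dri92} has been used in the proofs above.

(ii). The regularity of $L_0$ assumed in \cite{HZ23}, i.e., the nondegeneracy of its Hessian in $\dot x$, is not needed.

(iii). If $b$ is smooth only for $t<T$, as for a bridge, one applies the theorem on each $[0,T']$ with $T'<T$.
\end{remark}

\subsection{Deterministic directions}

By \eqref{first}, the first variation vanishes along all deterministic admissible directions if and only if
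\[
  \E\big[\mathcal E(t,X(t))\circ\Gamma(X)_0^t\big]=0\qquad\text{for all } t\in[0,T].
\]
This averaged equation is strictly weaker than \eqref{SEL}.

\begin{example}\label{example}
Let $M=\R/2\pi\mathbb Z$, $q=0$, $L_0=\half\dot x^2$ and $dX=\sin X\,dt+dW$. The flow \eqref{flow} is $X_\e=X+\e v$. Since $X$ and $-X$ have the same law, $\E\sin X(t)=0$. For deterministic $v$ it follows that
\[
  \mathcal S[X+\e v]=\mathcal S[X]+\frac{\e^2}{2}\int_0^T\dot v^2\,dt ,
\]
so $X$ is stationary along all deterministic directions. But $\mathcal E=-\sin x\,(\cos x-\half)\,dx$ has finitely many zeros, and $X(t)$ has a density for $t>0$. Thus \eqref{SEL} fails almost surely at each $t>0$.
\end{example}

\section{Hamilton's equations and Noether's theorem}\label{sec-4}

\subsection{Stochastic Hamilton's equations and the HJB equation}

A second-order Hamiltonian is a smooth function $H(x,p,o,t)$ of time and of the first and second derivatives $p_i=\pt_iS$, $o_{jk}=\pt_j\pt_kS$ of a function $S$ at $x$. We write $d^2S=(p,o)$ and
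\[
  \mathcal B[S]=\pt_tS+H(d^2S,t),\qquad
  A^S=\frac{\pt H}{\pt p_i}(d^2S,t)\,\pt_i+\frac{\pt H}{\pt o_{jk}}(d^2S,t)\,\pt_j\pt_k .
\]
For any smooth family $S_\e$ with $S_0=S$, the chain rule gives
\begin{equation}\label{lin}
  \pt_\e\big|_{\e=0}\,\mathcal B[S_\e]=(\pt_t+A^S)\,\pt_\e\big|_{\e=0}S_\e .
\end{equation}

The stochastic Hamilton's equations \cite[Eq.~(6.17)]{HZ23} contain the relations $o_{ij}=\pt_jp_i=\pt_ip_j$, so that $(p,o)=d^2S$ locally. The remaining equations say that $X$ has generator $A^S$ and that
\begin{equation}\label{SH}
  (\pt_t+A^S)\,p_i=-\frac{\pt H}{\pt x^i}.
\end{equation}
The \emph{canonical lift} of a classical Hamiltonian $H_0(x,p,t)$ is defined by $H(d^2S,t)=H_0(dS,t)+\half\Delta S$. The global stochastic Hamilton's equations of $H_0$ are
\begin{equation}\label{GSH}
  D_\nabla X=\nabla_pH_0,\qquad \Dbar p=-d_xH_0,\qquad QX=\check g .
\end{equation}
When $QX=\check g$ and the drift is smooth, $X(t)$ has full support for $t>0$, by Girsanov's theorem and the positivity of the heat kernel. An identity between smooth fields then holds along $X$ if and only if it holds everywhere.

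The next proposition gathers Theorems 6.19 and 7.22 of \cite{HZ23}. The identities \eqref{d1} and \eqref{d2} in its proof come from that paper. Comparing them makes its coordinate computation for (ii) unnecessary.

\begin{proposition}\label{ham}
(i) The pair $(p,o)=d^2S$ solves \eqref{SH} if and only if $S$ solves the HJB equation $\mathcal B[S]=k(t)$ for some function $k$ of time.\\
(ii) If $H$ is the canonical lift of $H_0$ and $p$ is closed, the stochastic Hamilton's equations are equivalent to \eqref{GSH}. In particular, if $D_\nabla X=\nabla_pH_0(dS,t)$ and $QX=\check g$, then $p=dS$ solves \eqref{GSH} if and only if $\pt_tS+H_0(dS,t)+\half\Delta S$ depends only on $t$.\\
(iii) If $H_0$ is the Legendre transform of a hyperregular $L_0$, then \eqref{GSH} is equivalent to \eqref{SEL} with $QX=\check g$, via $p=d_{\dot x}L_0$.
\end{proposition}

\begin{proof}
(i). This follows from the chain rule
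\begin{equation}\label{d1}
  \pt_i\,\mathcal B[S]=(\pt_t+A^S)\,\pt_iS+\frac{\pt H}{\pt x^i}.
\end{equation}

(ii). Write $p=dS$ locally and put $b=\nabla_pH_0(dS,t)$. By \eqref{lin}, $A^S=\nabla_b+\half\Delta$, which accounts for the first and third equations of \eqref{GSH}. The symmetry of the Hessian gives $d[H_0(dS,t)]=d_xH_0+\nabla_b\,dS$. Together with $d\Delta S=\LD\,dS$, this yields
\begin{equation}\label{d2}
  d\,\mathcal B[S]=\Dbar(dS)+d_xH_0 .
\end{equation}
By \eqref{d1} and \eqref{d2}, both \eqref{SH} and the second equation of \eqref{GSH} say that $d\,\mathcal B[S]=0$.

(iii). The function $H_0$ is the value of $p(\dot x)-L_0$ at its critical point in $\dot x$, so it may be differentiated as if $\dot x$ were independent of $(x,p)$. Parallel displacement preserves $p(\dot x)$. Hence $\nabla_pH_0=\dot x$ and $d_xH_0=-d_xL_0$, and the two systems coincide.
\end{proof}

\subsection{Symmetries and conservation laws}

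A vector field $V^0(t)\pt_t+V^i(t,x)\pt_i+\Phi(t,x)\pt_u$ on $\R\times M\times\R$ is an \emph{infinitesimal symmetry} of the equation $\mathcal B[u]=0$ if its local flow maps graphs of solutions to graphs of solutions. The characteristic of a symmetry solves the linearized equation \cite{Olv93}, and by \eqref{lin} this classical fact is already the Noether's theorem \cite[Theorem 7.32]{HZ23}. In Euclidean space the resulting martingales are those of \cite{TZ97} and \cite{DMTU21}.

\begin{theorem}[Stochastic Noether's theorem]
Let $\mathcal B[S]=0$, let $X$ be a diffusion with generator $A^S$, and let $(V^0,V^i,\Phi)$ be an infinitesimal symmetry. Then
\[
  \big[V^i\pt_iS-V^0H(d^2S,t)-\Phi\big](t,X(t))
\]
is a martingale. In particular, let $H$ be the canonical lift of the Legendre transform of a hyperregular $L_0$, and put $E=\dot x^i\pt_{\dot x^i}L_0-L_0+\half\Delta S$. Then $X$ solves \eqref{SEL}, and along $X$
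\[
  D\big[V^i\pt_{\dot x^i}L_0-V^0E-\Phi\big]=0 .
\]
\end{theorem}

\begin{proof}
Locally, the flow maps $S$ to solutions $S_\e$ satisfying $S_\e(t+\e V^0,x+\e V)=S(t,x)+\e\Phi+o(\e)$. Hence
\[
  \Psi:=\pt_\e\big|_{\e=0}S_\e=\Phi-V^0\pt_tS-V^i\pt_iS=\Phi+V^0H(d^2S,t)-V^i\pt_iS .
\]
By \eqref{lin}, $(\pt_t+A^S)\Psi=0$, so $\Psi(t,X(t))$ is a martingale. In the Lagrangian case, $X$ solves \eqref{SEL} by Proposition \ref{ham}, and along $X$ we have $\pt_iS=\pt_{\dot x^i}L_0$ and $H(d^2S,t)=E$.
\end{proof}

\end{document}
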